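\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ST}{\mathbb{S}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Infinite rate symbiotic branching with unequal speeds:\\ Uniqueness and a singular interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two populations on the real line diffuse at speeds $c_1$ and $c_2$ and exchange mass at random wherever they meet. This is the symbiotic branching model with correlation $-1$. We construct its infinite rate limit for all speeds and characterize it by a well-posed martingale problem. For $c_2=0$, this proves uniqueness for the tired frogs model of Klenke and Mytnik. The main tool is a duality with a particle system that runs forward in time.

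For equal speeds, the interface between the types is known to be a diffusion. We show that this fails for any two distinct positive speeds. The interface is then a continuous curve that is nowhere a semimartingale, the noise acts only on a Lebesgue null set of times, and mass concentrates at the interface with an anomalous exponent that we compute.
\end{abstract}

\section{Introduction}\label{S1}
\subsection{Motivation and First Results}\label{S1.1}

Let $X^1_t(x)$ and $X^2_t(x)$ be the densities of two populations on the real line, and assume that they solve
\begin{equation}\label{E:spde}
\partial_t X^i_t(x)=\frac{c_i}{2}\,\partial_x^2X^i_t(x)+\sqrt{\gamma X^1_t(x)X^2_t(x)}\;\dot W^i(t,x),\qquad i=1,2.
\end{equation}
The parameters are the speeds $c_1,c_2\geq0$, the branching rate $\gamma>0$, and the correlation $\varrho$ of the two space-time white noises. This is the symbiotic branching model of Etheridge and Fleischmann \cite{EF}; the case $\varrho=0$ goes back to Dawson and Perkins \cite{DP}. Rescaling space by $K$ and time by $K^2$ replaces $\gamma$ by $K\gamma$. The large scale behaviour is therefore described by the limit $\gamma\to\infty$, in which the types should occupy disjoint regions.

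For $c_1=c_2=1$, much is known about this limit. Tribe \cite{Tribe} showed that for $\varrho=-1$ and complementary Heaviside initial states, the interface between the types becomes a Brownian motion. For $\varrho\in(-1,0)$, the limit was constructed by Blath, Hammer and Ortgiese \cite{BHO} with the help of Mytnik's self-duality \cite{Mytnik}; see also \cite{HO}. Hammer, Ortgiese and V\"ollering \cite{HOV} treated $\varrho=-1$ for bounded initial densities by extending the moment duality of \cite{EF}. They proved that a single interface moves as a Brownian motion with drift $-\partial_xw_t/w_t$, where $w=X^1+X^2$ solves the heat equation.

The problem of constructing the infinite rate model for unequal speeds was raised by Klenke and Mytnik \cite{KM}. They studied $\varrho=-1$, $c_1=1$, $c_2=0$ and called it the \emph{tired frogs model}: type 1 frogs are awake and type 2 frogs sleep. Starting with the wake frogs to the left of the sleeping ones, they approximated the latter by finitely many atoms. They showed that the resulting processes are tight, and that the limit points solve a stochastic partial differential equation with jump noise. Uniqueness was left open. The obstacle they point out is that the known dualities follow ancestral lines backwards, and with unequal speeds a line cannot be drawn before its type is known.

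In this paper we solve the problem for $\varrho=-1$ and all speeds $c=(c_1,c_2)\in[0,\infty)^2\setminus\{0\}$. Our method uses the conservation of mass, and it does not cover unequal speeds with $\varrho>-1$.

We begin with the martingale problem. Let $\omega(x)=1/\cosh x$. For a pair $\mu=(\mu^1,\mu^2)$ of measures on $\R$, write $\bar\mu=\mu^1+\mu^2$. Let $\CM_K$ be the set of pairs with $\bar\mu(\omega)\leq K$, and let $\CM=\bigcup_K\CM_K$. We use the vague topology, in which each $\CM_K$ is compact and metrizable. A pair is \emph{admissible} if $\mu^1$ and $\mu^2$ have no common atom.

\begin{definition}\label{D:res}
A \emph{resampling process} with speeds $c$ and initial state $\mu\in\CM$ is an adapted c\`adl\`ag process $X$ with $X_0=\mu$ and $\sup_{t\leq T}\bar X_t(\omega)<\infty$ a.s.\ for all $T$, such that the following holds.
\begin{itemize}
\item[(a)] There is an orthogonal martingale measure $M$ in the sense of Walsh \cite{Walsh} such that for all $\phi\in C_c^\infty(\R)$,
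\begin{equation}\label{E:mp}
\begin{aligned}
X^1_t(\phi)&=\mu^1(\phi)+\frac{c_1}2\int_0^tX^1_s(\phi'')\,ds+M_t(\phi),\\
X^2_t(\phi)&=\mu^2(\phi)+\frac{c_2}2\int_0^tX^2_s(\phi'')\,ds-M_t(\phi).
\end{aligned}
\end{equation}
\item[(b)] Each jump $X_t-X_{t-}$ is concentrated on a single site.
\end{itemize}
\end{definition}

This definition leaves the intensity of the noise open. For $\varrho=-1$ and $c_1,c_2>0$, a solution of \eqref{E:spde} is a continuous resampling process that has densities and whose covariance measure is $\gamma X^1_t(x)X^2_t(x)\,dt\,dx$. At infinite rate, the intensity is instead fixed by a separation of types condition, as in \cite{BHO}. Define the mean collision local time
\begin{equation}\label{E:L}
\CL_T(X)=\liminf_{\ve\downarrow0}\frac1{2\ve}\,\E\int_0^T\!\!\iint_{|x-y|\leq\ve}\omega(x)\omega(y)\,X^1_t(dx)X^2_t(dy)\,dt .
\end{equation}
We say that a resampling process solves MP$(c,\mu)$ if $\CL_T(X)=0$ for all $T$.

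\begin{theorem}\label{T1}
For all speeds $c$ and every admissible $\mu\in\CM$, there is a solution of {\rm MP}$(c,\mu)$, and it is unique in law. It is a Markov process, and it has continuous paths if $c_1c_2>0$.
\end{theorem}

\begin{remark}
If $c_1c_2>0$, every resampling process has densities, and the condition $\CL_T=0$ says that $X^1_t(x)X^2_t(x)=0$ almost everywhere (Lemma~\ref{L:pos}). For arbitrary speeds, it holds whenever type 1 stays to the left of type 2 (Lemma~\ref{L:ord}).
\end{remark}

The equation in \cite[Theorem 1.7]{KM} is \eqref{E:mp} with $c=(1,0)$, an atomless $\mu^2$, and $dM_t(\phi)=\phi(\ell_{t-})\,dM_t(\1)$. Here $\ell_t$ is the left end of the support of $X^2_t$, and $M(\1)$ is a compensated jump martingale whose jumps remove the atom of $X^2$ at $\ell$. By \cite[Lemma 5.5]{KM}, the limit points constructed there also satisfy
\begin{equation}\label{E:KM}
\supp X^1_t\subset(-\infty,\ell_t]\quad\text{as long as }X^2_t\neq0 .
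\end{equation}
Some condition of this kind is needed, since $M\equiv0$ solves the equation too.

\begin{corollary}\label{C:frogs}
The tired frogs equation of \cite{KM}, together with \eqref{E:KM}, has a unique solution in law, namely the solution of {\rm MP}$((1,0),\mu)$. The approximating processes of \cite{KM} converge to it in the Skorohod topology.
\end{corollary}

\subsection{A particle system that runs forward in time}\label{S1.2}

Instead of tracing a sample back to its ancestors, we let it evolve forward in time. The type of each particle, and hence its speed, is then always known.

Let $\ST=\R\times\{1,2\}$, and regard a pair of measures on $\R$ as a measure on $\ST$. A point $z\in\ST^n$ describes $n$ labelled particles $z_j=(x_j,\sigma_j)$ with positions $x_j$ and types $\sigma_j$. Let
\[
D=\{z\in\ST^n:\ x_i\neq x_j\text{ whenever }\sigma_i\neq\sigma_j\}.
\]
Let $\pi:\ST^n\to D$ be the map that gives each particle the type of the particle with the lowest label at its position.

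The system $Z$ with initial state $z$ starts at $\pi z$. The particles keep their types and perform independent Brownian motions, with variance $c_i$ per unit time for type $i$, until two particles of different types meet. We call this an \emph{event}. At an event we apply $\pi$, and then we continue in the same way. Proposition~\ref{P:part} shows that there are only finitely many events. Denote the transition semigroup by $P_t=P^n_t$.

\begin{theorem}\label{T2}
The solution of {\rm MP}$(c,\mu)$ satisfies $\E[X_t^{\otimes n}]=\mu^{\otimes n}P^n_t$ for all $n\geq1$ and $t>0$.
\end{theorem}

For example, let $c_2=0$ and let the labels be in random order. A wake particle that hits a pile of $m$ sleeping ones wakes them all with probability $1/(m+1)$, and otherwise it falls asleep. Thus the rule of the tired frogs is reproduced exactly by every finite sample.

The rule that the lowest label decides is the lookdown idea of Donnelly and Kurtz \cite{DK1,DK2}. For type-independent motion, particle representations of continuum stepping stone models appear in \cite{DEFKZ}. The closest earlier duality is that of \cite{HOV}, where the types evolve along Brownian paths that are drawn in advance. Here paths and types depend on each other.

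\subsection{Main Results}\label{S1.3}

The first main result says that the limit does not depend on the mechanism that separates the types.

\begin{theorem}\label{T3}
Let $X^k$ be resampling processes with speeds $c^k\to c\neq0$ and initial states $\mu^k\to\mu$. Assume that $\mu$ is admissible, that $\sup_k\bar\mu^k(\omega)<\infty$, and that $\CL_T(X^k)\to0$ for all $T$. Then the finite dimensional distributions of $X^k$ converge to those of the solution of {\rm MP}$(c,\mu)$. If $c_1c_2>0$, then $X^k$ converges in law in $C([0,\infty),\CM)$.
\end{theorem}

\begin{corollary}\label{C:spde}
The conclusions of Theorem~\ref{T3} hold for any solutions $X^k$ of \eqref{E:spde} with $\varrho=-1$, positive speeds $c^k\to c\neq0$, initial states as in that theorem, and rates $\gamma_k\to\infty$.
\end{corollary}

In particular, the solutions of \eqref{E:spde} that start from $(\1_{(-\infty,0)},\1_{(0,\infty)})$ have a diffusive scaling limit for all $c_1,c_2>0$. Taking $c^k\to(1,0)$ exhibits the tired frogs model as an infinite rate limit of \eqref{E:spde}.

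We now describe the limit for positive speeds. Call an admissible $\mu$ \emph{ordered} if $\mu^1$ and $\mu^2$ are nonzero, $\supp\mu^1\subset(-\infty,0]$ and $\supp\mu^2\subset[0,\infty)$. Let $\zeta\in(0,\infty]$ be the first time at which one type is extinct.

\begin{theorem}\label{T4}
Let $c_1,c_2>0$, let $\mu$ be ordered, and let $X$ solve {\rm MP}$(c,\mu)$. Then the following holds almost surely.
\begin{itemize}
\item[(i)] There is a continuous process $(I_t)_{0<t<\zeta}$ with $\supp X^1_t=(-\infty,I_t]$ and $\supp X^2_t=[I_t,\infty)$. The covariance measure of $M$ is $A(dt)\,\delta_{I_t}(dx)$, where $A$ is a measure on $(0,\zeta)$ with full support.
\item[(ii)] If $c_1\neq c_2$, then $A$ is singular with respect to Lebesgue measure.
\end{itemize}
Moreover,
\begin{itemize}
\item[(iii)] if $c_1\neq c_2$ and $J$ is any continuous semimartingale, then almost surely there is no nonempty open interval on which $I=J$.
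\end{itemize}
\end{theorem}

So the diffusion found in \cite{Tribe,HOV} is destroyed by an arbitrarily small difference of the speeds. The last result quantifies this. Define $\kappa\in(0,1]$ and $\theta_1,\theta_2\in(0,\pi/2)$ by
\[
\kappa=\frac{2\sqrt{c_1c_2}}{c_1+c_2},\qquad \cos^2\theta_i=\frac{c_i}{2(c_1+c_2)} .
\]
The function $q\mapsto4\kappa^q\cos(q\theta_1)\cos(q\theta_2)$ decreases strictly from $4$ to $\kappa^2$ on $[0,1]$. Hence there is a unique $q^*\in(0,1]$ with
\begin{equation}\label{E:q}
4\,\kappa^{q^*}\cos(q^*\theta_1)\cos(q^*\theta_2)=1,
\end{equation}
and $q^*=1$ if and only if $c_1=c_2$.

\begin{theorem}\label{T5}
In the setting of Theorem~\ref{T4}, assume that $\bar\mu$ is finite and has a bounded density. Then for $q\geq0$,
\[
\E\int_0^\zeta\!\!\int_\R|x-I_t|^{-q}\,\bar X_t(dx)\,A(dt)<\infty\qquad\text{if and only if}\qquad q<q^* .
\]
\end{theorem}

In this averaged sense, the mass within distance $r$ of the interface scales like $r^{q^*}$ rather than $r$ when the noise acts. As $c_2/c_1\to0$, we have $q^*\to0$, which matches the atoms that form in the tired frogs model.

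\subsection{Outline}
In Section~\ref{S2}, we approximate the particle system by systems with smooth interaction rates. In Section~\ref{S3}, we use their semigroups as test functions to obtain the duality and uniqueness. Section~\ref{S4} contains the construction of the process and completes the proofs of Theorems~\ref{T1} and~\ref{T3}. The interface is studied in Section~\ref{S5}.

Throughout, $c_-$, $c_+$ and $\bar c$ are the minimum, the maximum and the mean of $c_1$ and $c_2$. Further, $p_t$ is the standard heat kernel and $S^i_t$ is the heat semigroup with variance $c_it$. For $z\in\ST^n$, put
\[
\omega_n(z)=\prod_{j=1}^n\omega(x_j),\qquad Hf(z)=\sum_{j=1}^n\frac{c_{\sigma_j}}2\,\partial_{x_j}^2f(z).
\]
We use that $|\omega'|,|\omega''|\leq\omega$, that $(\omega^2)''\leq4\omega^2$, and that $\omega(x)\leq e^{|x-y|}\omega(y)$.

\section{Approximation of the particle system}\label{S2}

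Fix $n$ and an even function $g\in C_c^\infty((-1,1))$ with $g\geq0$ and $\int g=1$. Let $c^k\to c\neq0$, $\ve_k\to0$ and $\beta_k\to\infty$ be arbitrary sequences, and put $g_k(r)=\beta_k\ve_k^{-1}g(r/\ve_k)$.

In the system $Z^k$, the particles move with speeds $c^k$. Each pair $i<j$ with $\sigma_i\neq\sigma_j$ interacts at rate $g_k(x_i-x_j)$. At an interaction, $j$ adopts the type of $i$, and then the two particles exchange their positions with probability $1/2$. Write $H^k+G^k$ for the generator, where $G^k$ is the jump part, and $P^k_t$ for the semigroup. Let $N^k$ be the total number of interactions.

\begin{lemma}\label{L:soft}
\begin{itemize}
\item[(i)] For $f\in C_c^\infty(\ST^n)$, the function $P^k_tf(z)$ is $C^{1,2}$ and solves the backward equation. For fixed $k$, it and these derivatives are $O(\omega_n)$ on bounded time intervals. Moreover, $|P^k_tf|\leq C\omega_n^2$ for $t\leq T$, with $C$ independent of $k$.
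\item[(ii)] If a law $m$ on $\ST^n$ is invariant under permutations of the labels, then so is $mP^k_t$.
\item[(iii)] We have $\E_z[N^k]\leq n!\,n^2$ for all $z$ and $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the Banach space of $C^4$ functions whose derivatives up to order four are $O(\omega_n)$. Both $G^k$ and the semigroup of $H^k$ act boundedly on it, so the perturbation series for $P^k_tf$ converges there. This gives the regularity. The uniform bound follows from $G^k\omega_n^2=0$ and $H^k\omega_n^2\leq C\omega_n^2$.

(ii) Consider the system in which a fair coin decides which of the two particles adopts the type of the other. Let $\tilde G^k$ be its jump generator and $m_s$ its law at time $s$, with $m_0=m$. This system commutes with permutations, so $m_s$ is symmetric.

Because of the random exchange of positions, the outcome of ``$j$ adopts the type of $i$'' applied to $z$ with $z_i$ and $z_j$ transposed has the same law as the outcome of ``$i$ adopts the type of $j$'' applied to $z$. Hence $m_s(G^kF)=m_s(\tilde G^kF)$ for every bounded $F$. By (i), $s\mapsto m_s(P^k_{t-s}f)$ is constant. Therefore $mP^k_t=m_t$.

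(iii) Let $m$ be the law of a uniformly random relabelling of $z$. The expected number of interactions depends only on the one-time laws, so it is the same for the two systems. In the system with the coin, the number of particles of type 1 makes a simple random walk step at each interaction, and there are no interactions once it reaches $0$ or $n$. Thus $\E_m[N^k]\leq n^2$. Since $m\geq\delta_z/n!$, the claim follows.
\end{proof}

Next we show that particles that are close to each other quickly agree on a type.

\begin{lemma}\label{L:cluster}
Let $Z^k$ start at $z^k\to z$. Partition the labels into clusters according to their positions in $z$. Let $\tau_*^k$ be the first time at which the type is constant on each cluster. Then $(\tau^k_*,Z^k(\tau^k_*))\to(0,\pi z)$ in probability.
\end{lemma}

\begin{proof}
Each position is a martingale with bounded diffusivity, plus exchanges of total length at most $\ve_kN^k$. Hence, up to any random times that tend to $0$ in probability, the positions converge uniformly in probability to those of $z$.

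For $\delta>0$ and a standard Brownian motion $B$, let
\[
\Psi_k(r)=\E\exp\Big(-\int_0^\delta g_k\big(r+(c^k_1+c^k_2)^{1/2}B_s\big)\,ds\Big).
\]
The local time of $B$ at time $\delta$ is continuous in the level and positive at level $0$. Since $\beta_k\to\infty$, the occupation times formula gives $\Psi_k(r_k)\to0$ whenever $r_k\to0$.

Let $\tau^k_m$ be the time of the $m$th interaction, with $\tau^k_0=0$. We show by induction that $\tau^k_m\wedge\tau^k_*\to0$ in probability. Assume this for $m$. On $\{\tau^k_m<\tau^k_*\}$, some cluster contains two particles of different types at time $\tau^k_m$, and their distance $r_k$ tends to $0$ in probability. The conditional probability of $\{\tau^k_{m+1}>\tau^k_m+\delta\}$ is at most $\Psi_k(r_k)$. This proves the claim for $m+1$.

By Lemma~\ref{L:soft}(iii), $\P[\tau^k_m<\infty]\leq n!\,n^2/m$, so $\tau^k_*\to0$ in probability. With probability tending to one, different clusters do not interact up to time $\tau^k_*$. In that case the lowest label of each cluster keeps its type, and so the types at time $\tau^k_*$ are those of $\pi z$.
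\end{proof}

\begin{proposition}\label{P:part}
The expected number of events of $Z$ is at most $n!\,n^2$. For bounded continuous $f$, the function $P_tf(z)$ is continuous on $(0,\infty)\times\ST^n$, and $P^k_tf(z)\to P_tf(z)$ locally uniformly on this set. The semigroup $P_t$ preserves symmetric laws.
\end{proposition}

\begin{proof}
For bounded continuous $f\geq0$ and $t>0$, define the lower semicontinuous functions
\[
F(t,z)=\liminf_{k\to\infty,\ (t',z')\to(t,z)}P^k_{t'}f(z'),\qquad
N(z)=\liminf_{k\to\infty,\ z'\to z}\E_{z'}[N^k].
\]
Lemma~\ref{L:cluster}, the strong Markov property and Fatou's lemma give
\begin{equation}\label{E:stepA}
F(t,z)\geq F(t,\pi z),\qquad N(z)\geq\1_{\{z\notin D\}}+N(\pi z).
\end{equation}

Now let $z^k\to z\in D$. Let $\xi^k$ and $\xi$ be the free motions, without any change of types, that start at $z^k$ and $z$ and are driven by the same Brownian motions. Let $\tau$ be the exit time of $\xi$ from $D$. Let $\hat\tau^k$ be the first time at which two particles of $\xi^k$ with different types are within distance $\ve_k$. Up to time $\hat\tau^k$, we may take $Z^k=\xi^k$.

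The difference of two particles of different types is a Brownian motion with variance $c_1+c_2>0$, so it changes sign immediately after it hits zero. Since $\xi^k\to\xi$ locally uniformly, we get $\hat\tau^k\to\tau$ a.s. Therefore
\begin{equation}\label{E:stepB}
\begin{aligned}
F(t,z)&\geq\E_z[f(\xi(t));\,\tau>t]+\E_z[F(t-\tau,\xi(\tau));\,\tau<t],\\
N(z)&\geq\E_z[N(\xi(\tau));\,\tau<\infty].
\end{aligned}
\end{equation}

We iterate \eqref{E:stepA} and \eqref{E:stepB}. The inequalities for $N$ show that the expected number of events of $Z$ is at most $N(z)\leq n!\,n^2$. Since $\P_z[\tau=t]=0$, the inequalities for $F$ then yield $F(t,z)\geq P_tf(z)$. For general $f$, we apply this to $\|f\|_\infty\pm f$ and obtain $P^k_{t_k}f(z^k)\to P_tf(z)$ whenever $(t_k,z^k)\to(t,z)$ and $t>0$. This is equivalent to locally uniform convergence to a continuous limit. The last claim follows from Lemma~\ref{L:soft}(ii).
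\end{proof}

We record four properties that follow directly from the construction. First, the particles $1,\ldots,n-1$ of the $n$-particle system form the $(n-1)$-particle system. Second, $P_tf=P_tf\circ\pi$, and $P_tf\to f$ on $D$ as $t\downarrow0$ for bounded continuous $f$. Third,
\begin{equation}\label{E:super}
e^{-nc_+t/2}\,\omega_n(Z(t))\quad\text{and}\quad e^{-2nc_+t}\,\omega_n(Z(t))^2\quad\text{are supermartingales.}
\end{equation}
Finally, if $\tau_1<\tau_2<\cdots$ are the times of the events, then for $z\in D$ and $f\in C_c^\infty(\ST^n)$,
\begin{equation}\label{E:dynkin}
P_tf(z)-f(z)-\int_0^tP_sHf(z)\,ds=\E_z\sum_{\tau_m\leq t}\big(f(Z(\tau_m))-f(Z(\tau_m-))\big).
\end{equation}

\section{Duality and uniqueness, proof of Theorem~\ref{T2}}\label{S3}

\subsection{Preliminary results}\label{S3.1}

Let $X$ be any resampling process. Adding the equations in \eqref{E:mp} gives
\begin{equation}\label{E:sum}
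\bar X_t(\phi)=\bar\mu(\phi)+\frac12\int_0^t(c_1X^1_s+c_2X^2_s)(\phi'')\,ds .
\end{equation}
By approximation, this extends pathwise to test functions that are $O(\omega)$ together with their derivatives, with the usual extra term if they depend on time. Gronwall's lemma yields the deterministic bound
\begin{equation}\label{E:mass}
\bar X_t(\omega)\leq e^{c_+t/2}\,\bar\mu(\omega).
\end{equation}

Since $\bar X$ is continuous, the jumps of $X$ have the form $\Delta X^1_s=-\Delta X^2_s=a_s\delta_{x_s}$. Take the covariance measure of $M$, subtract the compensator of $\sum_sa_s^2\delta_{(s,x_s)}$, and add this sum itself. The result is a random measure $\Lambda$ with
\[
[M(\phi),M(\psi)]_t=\int_{(0,t]\times\R}\phi(x)\psi(x)\,\Lambda(ds,dx).
\]
For continuous $X$, it is just the covariance measure. By \eqref{E:mp} and \eqref{E:mass}, $M_t(\phi)$ is uniformly bounded for $t\leq T$ as $\phi$ runs through smooth cutoffs of $\omega$. Hence
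\begin{equation}\label{E:Lambda}
\E\int_{(0,T]\times\R}\omega(x)^2\,\Lambda(ds,dx)\leq C,
\end{equation}
where $C$ depends only on $T$ and on upper bounds for $c_+$ and $\bar\mu(\omega)$.

For $f$ on $\ST^n$ and $i<j$, define
\[
R_{ij}f(x,z')=\sum_{a,b\in\{1,2\}}(-1)^{a+b}f(z)\Big|_{z_i=(x,a),\ z_j=(x,b)},
\]
where $z'\in\ST^{n-2}$ lists the other coordinates. Put
\[
\|Rf\|=\max_{i<j}\ \sup_{x,z'}\frac{|R_{ij}f(x,z')|}{\omega(x)^2\,\omega_{n-2}(z')}.
\]
If $i<j$ and $x_i=x_j$, then $\pi z$ does not depend on $\sigma_j$. This gives the identity on which the duality rests:
\begin{equation}\label{E:key}
R_{ij}P_tf=0\qquad\text{for all }i<j.
\end{equation}

\begin{lemma}\label{L:ito}
Let $0\leq r<t$, and let $Y$ be $\CF_r$-measurable with $|Y|\leq1$. Let $f\in C^{1,2}([r,t]\times\ST^n)$ be such that $f$ and these derivatives are $O(\omega_n)$. With $X_{s,\theta}=(1-\theta)X_{s-}+\theta X_s$, we have
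\begin{multline}\label{E:ito}
\E\Big[Y\Big(X_t^{\otimes n}(f_t)-X_r^{\otimes n}(f_r)-\int_r^tX_s^{\otimes n}\big((\partial_s+H)f_s\big)\,ds\Big)\Big]\\
=\sum_{i<j}\E\Big[Y\int_{(r,t]\times\R}\int_0^12(1-\theta)\,X_{s,\theta}^{\otimes(n-2)}\big(R_{ij}f_s(x,\cdot)\big)\,d\theta\,\Lambda(ds,dx)\Big].
\end{multline}
The right hand side is at most $C\sup_s\|Rf_s\|$ in absolute value, where $C$ depends only on $n$, $t$ and upper bounds for $c_+$ and $\bar\mu(\omega)$.
\end{lemma}

\begin{proof}
If $f$ is a product of a smooth function of time and $n$ functions in $C_c^\infty(\ST)$, then \eqref{E:ito} is It\^o's formula, with the jump terms written by Taylor's formula with integral remainder. Any $f$ as in the lemma is a pointwise limit of finite sums of such products, together with its derivatives, and with a uniform bound $O(\omega_n)$. Since $\bar X_{s,\theta}=\bar X_s$, the estimates \eqref{E:mass} and \eqref{E:Lambda} justify the passage to the limit and give the bound.
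\end{proof}

We apply the lemma with $n=2$ and products of the functions $S^i_{t-s}\phi$. For nonnegative smooth $\phi,\psi$ that are $O(\omega)$ together with their derivatives, this gives
\begin{align}
\E[X^1_t(\phi)X^2_t(\psi)]&\leq\mu^1(S^1_t\phi)\,\mu^2(S^2_t\psi),\label{E:neg}\\
\E[X^i_t(\phi)^2]&=\mu^i(S^i_t\phi)^2+\E\int_{(0,t]\times\R}(S^i_{t-s}\phi(y))^2\,\Lambda(ds,dy).\label{E:second}
\end{align}

For the next lemma, let $f_\ve(x,y)=\ve e^{-|x-y|/\ve}\omega(x)\omega(y)$. A direct computation shows that for small $\ve$,
\begin{equation}\label{E:feps}
\Big(\frac{c_1}2\partial_x^2+\frac{c_2}2\partial_y^2\Big)f_\ve\geq\frac{\bar c}{2\ve^2}\,f_\ve\geq\frac{\bar c}{2e\ve}\,\1_{\{|x-y|\leq\ve\}}\,\omega(x)\omega(y)\qquad\text{for }x\neq y.
\end{equation}

\begin{lemma}\label{L:ord}
If $X^1_t\otimes X^2_t(\{x>y\})=0$ a.s.\ for every $t$, then $\CL_T(X)=0$ for all $T$.
\end{lemma}

\begin{proof}
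Let $h\in C_b^2(\R)$ satisfy $h(r)=e^{-r}$ for $r\geq0$. Apply Lemma~\ref{L:ito} to
\[
f(z)=\ve\, h\big((x_2-x_1)/\ve\big)\,\omega_2(z)\,\1_{\{\sigma_1=1,\,\sigma_2=2\}}.
\]
Since $|f|\leq C\ve\,\omega_2$, we get $\E\int_0^TX_t^{\otimes2}(Hf)\,dt\leq C\ve$. Only the region $x_1\leq x_2$ contributes, and there $Hf$ obeys the lower bound \eqref{E:feps}.
\end{proof}

\begin{lemma}\label{L:pos}
Assume $c_1c_2>0$.
\begin{itemize}
\item[(i)] For almost all $t$, the measures $X^1_t$ and $X^2_t$ have densities a.s., and
\[
\CL_T(X)=\E\int_0^T\!\!\int\omega(x)^2X^1_t(x)X^2_t(x)\,dx\,dt.
\]
\item[(ii)] Almost surely, for all $t>0$, the measure $\bar X_t$ has no atoms, and it has full support if $\mu\neq0$. The paths of $X$ are continuous.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For bounded $r$, we have $\int\omega(x)^2p_r(x-y)^2dx\leq Cr^{-1/2}\omega(y)^2$. Take $\phi=p_\ve(x-\cdot)$ in \eqref{E:second} and integrate against $\omega(x)^2\,dx\,dt$. By Minkowski's inequality for the first term and \eqref{E:Lambda} for the second, the result is bounded uniformly in $\ve\leq1$. Hence $\omega X^i$ has a density in $L^2(\P\otimes dt\otimes dx)$ on $[0,T]$. The formula follows from the continuity of translations in $L^2$.

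(ii) Let $h(t,x)=t^{-\alpha}e^{-x^2/(2bt)}$. For $(b,\alpha)=(c_+,c_-/(2c_+))$, we have $\frac{c_i}2\partial_x^2h\leq\partial_th$ for $i=1,2$. For $(b,\alpha)=(c_-,c_+/(2c_-))$, the reverse inequality holds. By \eqref{E:sum}, the function $s\mapsto\bar X_s(h(t+\ve-s,\cdot-y))$ is nonincreasing on $[0,t]$ in the first case and nondecreasing in the second. Hence, for $t>0$, $y\in\R$ and $\ve\leq1$,
\[
\int e^{-(x-y)^2/(2c_+\ve)}\,\bar X_t(dx)\leq C\ve^{c_-/(2c_+)},\qquad
\int e^{-(x-y)^2/(2c_-\ve)}\,\bar X_t(dx)\geq C'\ve^{c_+/(2c_-)},
\]
where $C$ and $C'$ do not depend on $\ve$, and $C'>0$ if $\mu\neq0$. The first bound excludes an atom at $y$. The second shows that $y\in\supp\bar X_t$, since otherwise the integral would decay exponentially in $1/\ve$. A jump of $X$ at time $t$ requires an atom of $\bar X_t$, so there are no jumps.
\end{proof}

\subsection{Identification of limit points}\label{S3.2}

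\begin{proposition}\label{P:limit}
Let $X^k$ be as in Theorem~\ref{T3} and let $0=t_0<t_1<\cdots<t_m$. Every weak limit point $(\nu_0,\ldots,\nu_m)$ of $(X^k_{t_0},\ldots,X^k_{t_m})$ satisfies $\nu_0=\mu$ and
\begin{equation}\label{E:cond}
\E\big[\nu_l^{\otimes n}\,\big|\,\nu_0,\ldots,\nu_{l-1}\big]=\nu_{l-1}^{\otimes n}P_{t_l-t_{l-1}}\qquad\text{for all }n\geq1,\ 1\leq l\leq m.
\end{equation}
These identities determine the law of $(\nu_0,\ldots,\nu_m)$, and the sequence converges to this law.
\end{proposition}

\begin{proof}
By \eqref{E:mass}, all the random pairs involved lie in one compact set $\CM_K$. The map $\nu\mapsto\nu^{\otimes n}(F)$ is continuous on $\CM_K$ if $F$ is continuous and $O(\omega_n^2)$. By the Stone--Weierstrass theorem, the moment measures determine a law on $\CM_K$. So it is enough to prove \eqref{E:cond}.

We adapt the approximating particle systems to the processes $X^k$. Since $\CL_{t_m}(X^k)\to0$, we can choose $\ve_k\to0$ such that
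\[
\ell_k:=\frac1{\ve_k}\,\E\int_0^{t_m}\!\!\iint_{|x-y|\leq\ve_k}\omega(x)\omega(y)\,X^{k,1}_s(dx)X^{k,2}_s(dy)\,ds\longrightarrow0 .
\]
Then we choose $\beta_k\to\infty$ with $\beta_k\ell_k\to0$. Let $P^k_t$ be the semigroup of Section~\ref{S2} with the parameters $c^k$, $\ve_k$ and $\beta_k$.

Fix $l$, and write $r=t_{l-1}$ and $t=t_l$. Let $f\in C_c^\infty(\ST^n)$ and $\delta>0$, and let $\Phi$ be a continuous function on $\CM_K^l$ with $|\Phi|\leq1$. We apply Lemma~\ref{L:ito} to $X^k$ with
\[
f^k_s=P^k_{t+\delta-s}f,\qquad Y=\Phi(X^k_{t_0},\ldots,X^k_{t_{l-1}}).
\]
By Lemma~\ref{L:soft}(i),
\[
|(\partial_s+H^k)f^k_s|=|G^kf^k_s|\leq C\,\omega_n\sum_{i<j}g_k(x_i-x_j)\1_{\{\sigma_i\neq\sigma_j\}} .
\]
Hence the time integral on the left of \eqref{E:ito} contributes at most $C\beta_k\ell_k\to0$.

Proposition~\ref{P:part} and the bound $|f^k_s|\leq C\omega_n^2$ imply that $(f^k_s-P_{t+\delta-s}f)/\omega_n\to0$ uniformly on $[r,t]\times\ST^n$. By \eqref{E:key}, $\sup_s\|Rf^k_s\|\to0$, so the right hand side of \eqref{E:ito} tends to $0$ as well. Passing to the limit and writing $\Phi=\Phi(\nu_0,\ldots,\nu_{l-1})$, we obtain
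\begin{equation}\label{E:delta}
\E\big[\Phi\;\nu_l^{\otimes n}(P_\delta f)\big]=\E\big[\Phi\;\nu_{l-1}^{\otimes n}(P_{t-r+\delta}f)\big].
\end{equation}

It remains to let $\delta\downarrow0$. The inequality \eqref{E:neg} passes to the limit and shows that $\E[\nu^1_l\otimes\nu^2_l]\leq\mu^1S^1_t\otimes\mu^2S^2_t$. One of the two factors on the right has a density, so the diagonal is not charged. Thus $\nu_l^{\otimes n}$ is a.s.\ carried by $D$, where $P_\delta f\to f$. Dominated convergence in \eqref{E:delta} gives \eqref{E:cond}.
\end{proof}

\paragraph{Proof of Theorem~\ref{T2} and of uniqueness in Theorem~\ref{T1}.}
Let $X$ be any solution of MP$(c,\mu)$, and apply Proposition~\ref{P:limit} to the constant sequence $X^k=X$. \qed

\section{Existence and convergence, proofs of Theorems~\ref{T1} and \ref{T3}}\label{S4}

\subsection{Construction of the process}\label{S4.1}

\begin{lemma}\label{L:markov}
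For every admissible $\mu\in\CM$, there is a c\`adl\`ag Markov process $X$ with $X_0=\mu$ that satisfies \eqref{E:mass} and
\begin{equation}\label{E:markov}
\E[X_t^{\otimes n}\mid\CF_r]=X_r^{\otimes n}P_{t-r}\qquad\text{for all }n\text{ and }r<t .
\end{equation}
For each $t$, the pair $X_t$ is a.s.\ admissible.
\end{lemma}

\begin{proof}
Let $t>0$, and let $\nu$ have finite total mass $|\nu|>0$. The probability measures $(\nu/|\nu|)^{\otimes n}P^n_t$, $n\geq1$, are symmetric and consistent. By de Finetti's theorem, there is a random pair $\nu'$ with $\E[(\nu')^{\otimes n}]=\nu^{\otimes n}P^n_t$ for all $n$. By \eqref{E:super}, the $n$th moment of $\bar\nu'(\omega)$ is at most $(e^{c_+t/2}\bar\nu(\omega))^n$ for every $n$. Hence $\bar\nu'(\omega)\leq e^{c_+t/2}\bar\nu(\omega)$ a.s.

For general $\nu\in\CM$, we restrict $\nu$ to growing intervals and take a weak limit. In this way we get a law $Q_t(\nu,\cdot)$ with moment measures $\nu^{\otimes n}P_t$. It is determined by these moments. Therefore it depends continuously on $\nu\in\CM_K$, and the kernels $Q_t$ satisfy the Chapman--Kolmogorov equation. Since $Z(t)\in D$, they are carried by admissible pairs.

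Let $X$ be a Markov process with these kernels, and let $f\in C_c^\infty(\ST)$. By \eqref{E:markov} for $n=1,2$, the process $X_t(f)$ is right continuous in $L^2$. By the case $n=1$ and \eqref{E:mass}, $X_t(f)+Ct$ is a submartingale on $[0,T]$ for a suitable $C$. Thus it has a c\`adl\`ag modification. Using a countable dense family of functions $f$, we obtain a c\`adl\`ag modification of $X$.
\end{proof}

We now show that this process solves MP$(c,\mu)$. We write $\E_\nu$ for the expectation when it starts from $\nu$. As in Section~\ref{S2}, $\xi$ is the free motion and $\tau$ is its exit time from $D$. Under $\E_{x,y}$, it consists of a particle of type 1 started at $x$ and a particle of type 2 started at $y$.

\begin{lemma}\label{L:mart}
The process $X$ satisfies Definition~\ref{D:res}(a), and $\CL_T(X)=0$ for all $T$.
\end{lemma}

\begin{proof}
By \eqref{E:markov} for $n=1$, the process $N_t(f)=X_t(f)-X_0(f)-\int_0^tX_s(Hf)\,ds$ is a martingale for $f\in C_c^\infty(\ST)$. Put $\nabla f=f(\cdot,1)-f(\cdot,2)$, and apply \eqref{E:dynkin} to $f\otimes\tilde f$. The two-particle system has at most one event. If it occurs at $x$, then $f\otimes\tilde f$ jumps by $f(x,1)\nabla\tilde f(x)$ or by $-f(x,2)\nabla\tilde f(x)$, according to the type of particle 1. Adding the two cases gives, for admissible $\nu$,
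\[
\E_\nu[N_t(f)N_t(\tilde f)]=\iint\E_{x,y}\big[(\nabla f\,\nabla\tilde f)(\xi_1(\tau));\,\tau\leq t\big]\,\nu^1(dx)\,\nu^2(dy).
\]
In particular, $N(f)$ depends only on $\nabla f$. Writing $N(f)=M(\nabla f)$, we obtain \eqref{E:mp}. The formula also shows that $M$ extends by isometry to bounded Borel functions with compact support. Together with the Markov property, it shows that $M(\phi)M(\psi)$ is a martingale if $\phi\psi=0$. So $M$ is an orthogonal martingale measure.

By \eqref{E:markov}, $\E[X^1_t\otimes X^2_t]$ is the distribution at time $t$ of the free pair, started from $\mu^1\otimes\mu^2$ and killed at time $\tau$. Apply It\^o's formula to $f_\ve(\xi_1,\xi_2)$ up to time $\tau\wedge T$. By \eqref{E:feps},
\[
\frac1\ve\,\E_{x,y}\int_0^{\tau\wedge T}\1_{\{|\xi_1(t)-\xi_2(t)|\leq\ve\}}\,\omega_2(\xi(t))\,dt\leq C\ve\,\omega(x)\omega(y).
\]
Hence $\CL_T(X)=0$.
\end{proof}

\begin{lemma}\label{L:local}
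Almost surely, each jump of $X$ is concentrated on a single site.
\end{lemma}

\begin{proof}
Let $\phi,\psi\in C_c^\infty(\R)$ have supports at distance more than $6d>0$. Since countably many such pairs suffice, we only need to show that $X^1(\phi)$ and $X^1(\psi)$ a.s.\ have no common jump. Let $B_\phi,B_\psi\subset\ST$ consist of the points whose position is within distance $d$ of the respective support, and let $B=B_\phi^2\times B_\psi^2$. For $h\in(0,1)$ and admissible $\nu\in\CM_K$, consider under $\E_\nu$
\[
U_\phi=X^1_h(\phi)-\nu^1(S^1_h\phi),\qquad U_\psi=X^1_h(\psi)-\nu^1(S^1_h\psi).
\]
All error terms below are uniform in $\nu$.

The probability that a particle moves further than $d$ in time $h$ is $O(h^4)$. By the Cauchy--Schwarz inequality and \eqref{E:super}, this possibility contributes $O(h^2)$ to the moments of $X^1_h(\phi)$ and $X^1_h(\psi)$ of order at most four. Otherwise, only particles that start in $B_\phi$ are seen by $\phi$, only particles that start in $B_\psi$ are seen by $\psi$, and these two groups do not meet. We compare the joint system with two separate systems driven by the same Brownian motions. This gives, for $i,j\leq2$,
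\[
\E_\nu[X^1_h(\phi)^iX^1_h(\psi)^j]=\E_\nu[X^1_h(\phi)^i]\;\E_\nu[X^1_h(\psi)^j]+O(h^2).
\]
Consequently, $\E_\nu[U_\phi^2U_\psi^2]=\E_\nu[U_\phi^2]\,\E_\nu[U_\psi^2]+O(h^2)$. Comparing the two-particle system with the free motion gives
\[
\E_\nu[U_\phi^2]\leq C\int_{B_\phi^2}\P_z[\tau\leq h]\,\nu^{\otimes2}(dz)+O(h^2),
\]
and likewise for $\psi$. The meeting times of two independent free pairs are a.s.\ different when they are finite. If both are at most $h$ and no particle moves further than $d$, then the four-particle system has two events by time $h$. Hence
\begin{equation}\label{E:four}
\E_\nu[U_\phi^2U_\psi^2]\leq C\int_B\P_z[\tau_2\leq h]\,\nu^{\otimes4}(dz)+O(h^2).
\end{equation}

The variable $U_\phi$ differs from the increment of $X^1(\phi)$ by $O(h)$. We apply \eqref{E:four} with $\nu=X_{lh}$ and sum over $0\leq l\leq T/h$. By Fatou's lemma and \eqref{E:markov},
\[
\E\sum_{s\leq T}(\Delta X^1_s(\phi))^2(\Delta X^1_s(\psi))^2\leq C\liminf_{h\downarrow0}\int\E_z[n_h]\,\mu^{\otimes4}(dz).
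\]
Here $n_h$ counts the $l\leq T/h$ for which $Z(lh)\in B$ and $Z$ has two events in $(lh,(l+1)h]$. As there are only finitely many events, $n_h=0$ for small $h$. Moreover, $n_h$ vanishes unless $Z$ enters $B$ by time $T$, and it is at most the number of events after the entrance. By \eqref{E:super} and Proposition~\ref{P:part}, this upper bound has expectation at most $C\omega_4(z)$. By dominated convergence, the right hand side is zero.
\end{proof}

\paragraph{Proof of Theorem~\ref{T1}.}
Existence and the Markov property follow from Lemmas~\ref{L:markov}, \ref{L:mart} and~\ref{L:local}. Uniqueness was proved in Section~\ref{S3.2}, and continuity in Lemma~\ref{L:pos}. \qed

\subsection{Convergence}\label{S4.2}

\paragraph{Proof of Theorem~\ref{T3}.}
The solution $X$ of MP$(c,\mu)$ satisfies \eqref{E:cond}. Hence Proposition~\ref{P:limit} gives the convergence of the finite dimensional distributions.

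Now assume $c_1c_2>0$. Then $X$ is continuous, and so is $X^k$ for large $k$. Fix $f\in C_c^\infty(\ST)$ and $T$. On $[0,T+1]$, the process $X^k_t(f)$ is the sum of a bounded martingale and a Lipschitz process, with bounds that are uniform in $k$. Doob's inequality and the convergence just proved give
\[
\limsup_{k\to\infty}\E\Big[\max_{l\leq T/h}\ \sup_{s\leq h}\big|X^k_{lh+s}(f)-X^k_{lh}(f)\big|^4\Big]\leq C\,\E\sum_{l\leq T/h}\big|X_{(l+1)h}(f)-X_{lh}(f)\big|^4+Ch^3 .
\]
The sum of the squared increments of $X(f)$ is bounded in $L^2$ by Burkholder's inequality, and the largest increment tends to $0$ boundedly. So the right hand side tends to $0$ with $h$, and $X^k(f)$ is tight in $C([0,T],\R)$. Together with \eqref{E:mass}, this proves the tightness of $X^k$. \qed

\paragraph{Proof of Corollary~\ref{C:spde}.}
By Lemma~\ref{L:pos}(i) and \eqref{E:Lambda}, we have $\CL_T(X^k)=\gamma_k^{-1}\E\int_{(0,T]\times\R}\omega^2\,d\Lambda^k\leq C/\gamma_k$. \qed

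\paragraph{Proof of Corollary~\ref{C:frogs}.}
A solution of the tired frogs equation is a resampling process with speeds $(1,0)$. By \eqref{E:KM} and Lemma~\ref{L:ord}, it solves MP$((1,0),\mu)$, so its law is unique. By \cite[Theorem 1.7 and Lemma 5.5]{KM}, the approximating processes are tight in the Skorohod topology and all their limit points are such solutions. Hence they converge. \qed

\section{The interface, proofs of Theorems~\ref{T4} and \ref{T5}}\label{S5}

In this section, $c_1,c_2>0$, the pair $\mu$ is ordered, and $X$ solves MP$(c,\mu)$.

\subsection{Preparations}\label{S5.1}

In the particle system, type 1 stays to the left of type 2. By Theorem~\ref{T2} and the continuity of $X$, almost surely $X^1_t\otimes X^2_t(\{x>y\})=0$ for all $t$. For $t>0$, the measure $\bar X_t$ has full support, so
\[
I_t:=\sup\supp X^1_t=\inf\supp X^2_t\in[-\infty,\infty].
\]
The first expression is lower semicontinuous in $t$ and the second is upper semicontinuous. Thus $I$ is continuous, it is finite on $(0,\zeta)$, and $|I_t|\to\infty$ as $t\uparrow\zeta$ if $\zeta<\infty$. An extinct type stays extinct, because $X^i_s(S^i_{t-s}\omega)$, $s\leq t$, is a nonnegative martingale.

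If one type is absent from an open space-time rectangle, then \eqref{E:mp} shows that $\Lambda$ does not charge this rectangle. Hence $\Lambda(dt,dx)=A(dt)\delta_{I_t}(dx)$ for a locally finite measure $A$ on $(0,\zeta)$.

Fix $a>0$. We localize by stopping when $|I|$ becomes large. On $[a,\zeta)$, the total noise $M_t=\int_{(a,t]\times\R}M(ds,dx)$ is then a continuous local martingale with $d\langle M\rangle_t=A(dt)$, and $dM_t(\phi)=\phi(I_t)\,dM_t$. For $\lambda\geq1$, define
\[
U_t=\int e^{\lambda x}X^1_t(dx),\quad V_t=\int e^{-\lambda x}X^2_t(dx),\quad u_t=e^{-\lambda I_t}U_t,\quad v_t=e^{\lambda I_t}V_t .
\]
So $u_t$ and $v_t$ are the integrals of $e^{-\lambda|x-I_t|}$ against $X^1_t$ and $X^2_t$. By Lemma~\ref{L:pos}(ii), they decrease to $0$ as $\lambda\to\infty$, while $\log u_t$ and $\log v_t$ are $O(\lambda)$. They are locally bounded in $t$, uniformly in $\lambda$. By \eqref{E:mp},
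\begin{equation}\label{E:UV}
dU=\tfrac12c_1\lambda^2U\,dt+e^{\lambda I}dM,\qquad dV=\tfrac12c_2\lambda^2V\,dt-e^{-\lambda I}dM .
\end{equation}

\begin{lemma}\label{L:three}
Let $0<a<b$. As $\lambda\to\infty$, the following limits hold in probability on $\{b<\zeta\}$:
\[
\int_a^b\lambda^2uv\,dt\to\frac{A([a,b])}{\bar c},\qquad
\int_a^b\frac{dA}{\lambda^2u^2}\to c_1(b-a),\qquad
\int_a^b\frac{dA}{\lambda^2v^2}\to c_2(b-a).
\]
\end{lemma}

\begin{proof}
Since $uv=UV$, it follows from \eqref{E:UV} that
\[
d(uv)=\bar c\,\lambda^2uv\,dt-dA+(v-u)\,dM .
\]
The values of $uv$ at $a$ and $b$ tend to $0$. So does the stochastic integral, by dominated convergence. This gives the first limit. Next,
\[
\log U_b-\log U_a=\tfrac12c_1\lambda^2(b-a)+\int_a^b\frac{dM}u-\frac12\int_a^b\frac{dA}{u^2}.
\]
The left hand side is $O(\lambda)$. Put $\Sigma=\int_a^bu^{-2}dA$. The stochastic integral is a Brownian motion evaluated at time $\Sigma$. It is therefore bounded by $\Theta(1+\Sigma)^{2/3}$, where $\Theta$ is a finite random variable whose law does not depend on $\lambda$. Hence $\Sigma/\lambda^2\to c_1(b-a)$. The third limit follows in the same way from $V$.
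\end{proof}

\subsection{Proof of Theorem~\ref{T4}}\label{S5.2}

Choose a sequence $\lambda\to\infty$ along which the limits of Lemma~\ref{L:three} hold a.s.\ for all rational intervals $[a,b]\subset(0,\zeta)$. The second limit shows that $A$ charges each of these intervals. This completes the proof of (i).

\paragraph{Singularity of $A$.}
Let $\alpha_t$ be the density of the absolutely continuous part of $A$. We write
\[
\sqrt\alpha=(\lambda^2uv)^{1/2}\Big(\frac\alpha{\lambda^2u^2}\Big)^{1/4}\Big(\frac\alpha{\lambda^2v^2}\Big)^{1/4}.
\]
H\"older's inequality and Lemma~\ref{L:three} give
\[
\frac1{b-a}\int_a^b\sqrt{\alpha_t}\,dt\leq\Big(\frac{\sqrt{c_1c_2}}{\bar c}\cdot\frac{A([a,b])}{b-a}\Big)^{1/2}.
\]
By Lebesgue's differentiation theorem, $\alpha_t\leq\kappa\,\alpha_t$ for almost all $t$. If $c_1\neq c_2$, the geometric mean is strictly smaller than the arithmetic mean, that is, $\kappa<1$. Hence $\alpha=0$, which proves (ii).

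\paragraph{The interface is not a semimartingale.}
Let $c_1\neq c_2$ and let $J$ be a continuous semimartingale. Suppose that for some rational $0<a<b$, the event
\[
\Omega'=\{b<\zeta\text{ and }I=J\text{ on }[a,b]\}
\]
has positive probability. Define
\[
Y=e^{-\lambda J}U+e^{\lambda J}V,\qquad \eta=\frac{e^{-\lambda J}U-e^{\lambda J}V}{Y}\in[-1,1].
\]
On $\Omega'$, we have $Y=u+v$ on $[a,b]$, and the terms with $dM$ cancel in It\^o's formula for $Y$. We obtain there
\[
\frac{d\log Y}{\lambda^2}=\frac{c_1u+c_2v}{2(u+v)}\,dt+\frac{1-\eta^2}2\,d\langle J\rangle-\frac\eta\lambda\,dJ-\frac{2\,d\langle J,M\rangle}{\lambda(u+v)} .
\]
Integrate over $[a,b]$. The left hand side tends to $0$, and so does $\lambda^{-1}\int\eta\,dJ$, in probability. By the Kunita--Watanabe inequality, $d\langle J,M\rangle=h\,dA$ with $\int_a^bh^2dA<\infty$. Passing to a further subsequence, we conclude that a.s.\ on $\Omega'$,
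\begin{equation}\label{E:contra}
\liminf_{\lambda\to\infty}\int_a^b\frac{|h|}{\lambda u}\,dA\geq\frac{c_-(b-a)}4 .
\end{equation}

On the other hand, the measures $(\lambda u)^{-2}dA$ converge weakly to $c_1dt$ on $[a,b]$. So their mass on a compact Lebesgue null set $F$ tends to $0$. We apply the Cauchy--Schwarz inequality on $F$ and on its complement, and get
\[
\limsup_{\lambda\to\infty}\int_a^b\frac{|h|}{\lambda u}\,dA\leq\Big(c_1(b-a)\int_{[a,b]\setminus F}h^2\,dA\Big)^{1/2}.
\]
By (ii), the right hand side can be made arbitrarily small by the choice of $F$. This contradicts \eqref{E:contra} and proves (iii). \qed

\subsection{The anomalous exponent, proof of Theorem~\ref{T5}}\label{S5.3}

Define measures $\Gamma_1,\Gamma_2$ on $(0,\infty)$ by
\[
\Gamma_i(B)=\E\int_0^\zeta X^i_t\big(\{x:|x-I_t|\in B\}\big)\,A(dt).
\]
They are finite, because the total mass is constant and $X^1(\1)$ is a bounded martingale with bracket $A$. We have to decide when $\int r^{-q}(\Gamma_1+\Gamma_2)(dr)$ is finite.

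We express $\Gamma_i$ through the three-particle system started from $\mu^{\otimes3}$. Between events, the particles are independent nondegenerate Brownian motions, so all three never meet at once. Each event thus involves a pair and a bystander.

\begin{lemma}\label{L:events}
Fix a pair of labels $i<j$ and types $a,b$. Count the events at which $i$ and $j$ meet and take the type $a$, while the bystander has type $b$ and its distance from them lies in $B$. Under $\int\mu^{\otimes3}(dz)\,\P_z$, the mean number of these events is $\Gamma_b(B)$.
\end{lemma}

\begin{proof}
Let $l$ be the third label. Let $F\geq0$ be a smooth function on $\R\times\ST$ with compact support in $\{|x-x_l|>2\delta\}$, and let $\chi\in C_c^\infty((-\delta,\delta))$ satisfy $\chi(0)=1$. Put
\[
f(z)=\1_{\{\sigma_i=\sigma_j=a\}}\,\chi(x_i-x_j)\,F(x_i,z_l).
\]
Then $R_{ij}f=F$, and $Rf$ vanishes for the other two pairs. The process $f(Z)$ jumps only when $i$ and $j$ meet and take the type $a$, and then it jumps by the value of $F$.

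By Theorem~\ref{T2}, the left hand side of \eqref{E:ito}, with $r=0$ and $Y=1$, equals the $\mu^{\otimes3}$-integral of the left hand side of \eqref{E:dynkin}. Hence the mean sum of $F$ over these events up to time $t$ equals $\E\int_0^{t\wedge\zeta}X_s(F(I_s,\cdot))\,A(ds)$. Neither side charges the distance $0$, so we can remove the restrictions on $F$ and let $t\to\infty$.
\end{proof}

Consider now two particles $x_1,x_2$ of type 1 to the left of a particle $y$ of type 2, run up to the next event. We use the classical mapping of three walkers to a wedge; see for example \cite{FG}. The complex process
\[
w=\frac{y-(x_1+x_2)/2}{\sqrt{c_2+c_1/2}}+\mathrm{i}\,\frac{x_1-x_2}{\sqrt{2c_1}}
\]
is a standard planar Brownian motion. The condition $y>x_1\vee x_2$ reads $|\arg w|<\theta_1$. At the exit time $\tau$ from this wedge, the bystander is at distance $\sqrt{2c_1}\,\sin\theta_1\,|w_\tau|$ from the pair.

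Let $q\in[0,1]$. The function $\operatorname{Re}w^{-q}$ is positive and harmonic in the wedge, and the same holds for a slightly larger exponent. Hence the stopped process $\operatorname{Re}w_{t\wedge\tau}^{-q}$ is a uniformly integrable martingale, and
\begin{equation}\label{E:wedge}
\E\big[|w_\tau|^{-q}\big]=|w_0|^{-q}\,\frac{\cos(q\arg w_0)}{\cos(q\theta_1)} .
\end{equation}
In particular, suppose that the two particles of type 1 start together at distance $r$ from $y$. Then the bystander at the next event is at distance $r\chi_1$, where the law of $\chi_1$ does not depend on $r$. Since $\sqrt{2c_1}\sin\theta_1=2\cos\theta_1\sqrt{c_2+c_1/2}$, we get
\[
k_1(q):=\E[\chi_1^{-q}]=\frac{(2\cos\theta_1)^{-q}}{\cos(q\theta_1)} .
\]
Let $K_1(r,\cdot)$ be the law of $r\chi_1$. Let $\Gamma^0_1$ be the distribution of the distance of the bystander at the first event, for the initial measure $\mu^1\otimes\mu^1\otimes\mu^2$. Define $k_2$, $K_2$ and $\Gamma^0_2$ by exchanging the types. As $\bar\mu$ is finite with a bounded density, \eqref{E:wedge} shows that $0<\int r^{-q}\,\Gamma^0_i(dr)<\infty$.

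By Lemma~\ref{L:events}, the events with a bystander of type 1 have intensity $6\Gamma_1$, since there are three pairs and two outcomes. Such an event is either the first one, which gives $3\Gamma^0_1$, or it follows an event at which the pair took type 1 and the bystander had type 2. The latter events have intensity $3\Gamma_2$. The strong Markov property and the same argument for the other type give
\[
2\Gamma_1=\Gamma^0_1+\Gamma_2K_1,\qquad 2\Gamma_2=\Gamma^0_2+\Gamma_1K_2 .
\]
The measures are finite, so we can solve these equations by iteration. For $q\in[0,1]$, this yields
\[
\int r^{-q}\,\Gamma_1(dr)=\int r^{-q}\,\Big(\tfrac12\Gamma^0_1+\tfrac14k_1(q)\,\Gamma^0_2\Big)(dr)\ \sum_{m\geq0}\Big(\frac{k_1(q)k_2(q)}4\Big)^m ,
\]
and likewise for $\Gamma_2$. Since $4\cos\theta_1\cos\theta_2=\kappa$, the series converges if and only if
\[
4\kappa^q\cos(q\theta_1)\cos(q\theta_2)>1,
\]
which by \eqref{E:q} means $q<q^*$. For $q>1$, the integrals are infinite because they are already infinite at $q^*\leq1$. This proves Theorem~\ref{T5}. \qed

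\end{document}
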